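\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A Short Proof of Qian's Conjecture on Character Codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that every element order of a finite group divides the codegree of an irreducible character.
\end{abstract}

\maketitle

\section{Introduction}

The codegree of an irreducible character $\chi$ of a finite group $G$ is
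\[
 \cod(\chi)=\frac{|G:\ker\chi|}{\chi(1)}.
\]
Qian conjectured that each element order divides some codegree, and settled the solvable case \cite{Qian}. The squarefree case is due to Isaacs \cite{Isaacs2011}. Giannelli treated symmetric and alternating groups \cite{Giannelli}, Madanha almost simple groups \cite{Madanha}, and Akhlaghi, Pacifici and Sanus groups with trivial Fitting subgroup \cite{APS}. Yang \cite{Yang} recently obtained the full statement, of which we give a simpler proof.

\begin{theorem}\label{thm:main}
If $g$ is an element of a finite group $G$, then $o(g)$ divides $\cod(\chi)$ for some $\chi\in\Irr(G)$.
\end{theorem}

Like Yang, we reduce to a divisibility for quasisimple groups. The main new step is Proposition~\ref{prop:critical}, which proves this divisibility by an integrality argument, without the classification, unless two different primes obstruct it. It disposes of all simple sporadic groups and their double covers, of $A_m$ and $2.A_m$ for $m<27$, and of every exceptional cover with center of order prime to $3$. The reduction is also shorter, because we may assume that $G$ is generated by $g$ and a single chief factor. One orbit lemma then handles both abelian chief factors and permuted components.

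As a result we do not use the theorems of \cite{Qian} or \cite{APS}, the results of Navarro and Tiep \cite{NT} on which \cite{Yang} relies, the equivariant Jordan decomposition, or multiplicity-free restriction. We do still use the classification and basic Deligne--Lusztig theory. For nineteen covers we quote one character degree each, and the resulting divisibilities can be checked by hand.

Several ideas are borrowed. The relative statement and the concluding socle argument go back to Qian. Lemma~\ref{lem:orbit}, the use of basic spin characters, and the choice of a torus and a semisimple character in Section~\ref{sec:Lie} come from Yang; we include proofs. Condition \eqref{eq:suitable} is Yang's, who identifies it as part of a condition in \cite{NT}. Nonvanishing character values were applied to codegrees in \cite{Isaacs2011}, and the special role of prime cubes appears in Wilde's work on zeros of characters \cite[Corollary~2.2]{Wilde}.

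\section{The relative statement}

We write $\iota_q$ for conjugation by $q$, and $c_a(\theta)$ for the length of the $\langle a\rangle$-orbit of a character $\theta$. A \emph{datum} $(L,Z,\lambda,a,q)$ consists of a finite group $L$, a subgroup $Z\le Z(L)$, a character $\lambda\in\Irr(Z)$, an automorphism $a$ of $L$ and an element $q\in L$ such that
\[
 a|_Z=1,\qquad a(q)=q,\qquad \iota_q\in\langle a\rangle.
\]
Put $r=o(qZ)$. Call $\theta\in\Irr(L\mid\lambda)$ \emph{suitable} if
\begin{equation}\label{eq:suitable}
 r\,c_a(\theta)\,\theta(1)\ \text{ divides }\ |L:Z|,
\end{equation}
and if moreover $\theta\ne1_L$ when $r>1$.

\begin{theorem}\label{thm:local}
A datum has a suitable character if $L/Z$ is abelian, or if $L/Z$ is a direct product of nonabelian simple groups permuted transitively by $\langle a\rangle$.
\end{theorem}

The proof occupies Sections~\ref{sec:orbits}--\ref{sec:rest}. We first derive the consequence that we need.

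\begin{proposition}\label{prop:relative}
Let $N\lhd G$, $\lambda\in\Irr(N)$ and $g\in G$. Then some $\chi\in\Irr(G\mid\lambda)$ has degree dividing $c_g(\lambda)\,\lambda(1)\,|G:N\langle g\rangle|$.
\end{proposition}

\begin{proof}
We use induction on $|G:N|$, the case $N=G$ being trivial. Put $c=c_g(\lambda)$. Since $|N\langle g\rangle:N\langle g^c\rangle|=c$, we may replace $g$ by $g^c$. By the Clifford correspondence we may then replace $G$ by $I_G(\lambda)$. An isomorphism of character triples \cite[Theorem~11.28]{Isaacs} preserves $G/N$ and the ratios $\chi(1)/\lambda(1)$, so we may assume that $N=Z$ is central.

Let $L/Z$ be a minimal normal subgroup of $G/Z$, and put $H=L\langle g\rangle$. We claim that some $\theta\in\Irr(L\mid\lambda)$ satisfies
\begin{equation}\label{eq:step}
 c_g(\theta)\,\theta(1)\ \text{ divides }\ |H:Z\langle g\rangle|.
\end{equation}
If $H<G$, induction gives $\psi\in\Irr(H\mid\lambda)$ of degree dividing $|H:Z\langle g\rangle|$, and by Clifford's theorem any constituent $\theta$ of $\psi_L$ will do. If $H=G$, then either $L/Z$ is abelian or $\langle g\rangle$ is transitive on its simple factors. Apply Theorem~\ref{thm:local} to the automorphism induced by $g$ and a generator $q$ of $\langle g\rangle\cap L$. As $|H:Z\langle g\rangle|=|L:Z|/r$, this gives \eqref{eq:step}.

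Induction applied to $L\lhd G$ now gives $\chi\in\Irr(G\mid\theta)$ of degree dividing $c_g(\theta)\theta(1)|G:H|$. By \eqref{eq:step}, this number divides $|G:Z\langle g\rangle|$.
\end{proof}

\section{Reduction to one component}\label{sec:orbits}

\begin{lemma}\label{lem:orbit}
Let $V$ be a transitive abelian group of permutations of a finite set $\Omega$, and let $a$ be a permutation normalizing $V$. Then $\langle a\rangle$ has an orbit of length dividing $|\Omega|$.
\end{lemma}

\begin{proof}
The group $V$ is regular, so we may identify $\Omega$ with $V$, written additively, and $a$ with an affine map. This map acts separately on the Sylow subgroups of $V$, and the orbit length of a point is the least common multiple of those of its coordinates. Hence we may assume that $V$ is a $p$-group. The $p'$-part $b$ of $a$, of order $k$ say, fixes the point $k^{-1}\sum_{i=1}^k b^i(0)$. The $\langle a\rangle$-orbit of this point has $p$-power length, and that length is at most $|V|$.
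\end{proof}

\begin{proposition}\label{prop:abelian}
Theorem~\ref{thm:local} holds when $L/Z$ is abelian.
\end{proposition}

\begin{proof}
The subgroup $B=Z\langle q\rangle$ is abelian, normal in $L$, and fixed pointwise by $a$. Choose $\mu\in\Irr(B\mid\lambda)$, nonprincipal if $r>1$. The set $\Omega=\Irr(L\mid\mu)$ is $a$-stable. For $\theta,\theta'\in\Omega$ we have
\[
 0\ne[\theta_B,\theta'_B]=\sum_{\beta\in\Irr(L/B)}[\beta\theta,\theta'],
\]
so $\Irr(L/B)$ acts transitively on $\Omega$ by multiplication, and $a$ normalizes this action. The members of $\Omega$ therefore have the same degree and the same multiplicity in $\mu^L$. Thus $|\Omega|\theta(1)$ divides $\mu^L(1)=|L:Z|/r$. By Lemma~\ref{lem:orbit} we can choose $\theta$ with $c_a(\theta)$ dividing $|\Omega|$.
\end{proof}

\begin{proposition}\label{prop:components}
It suffices to prove Theorem~\ref{thm:local} when $L$ is quasisimple, $Z=Z(L)$ and $\lambda$ is faithful.
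\end{proposition}

\begin{proof}
Let $L/Z\cong S^t$. Then $L$ is the central product of $Z$ and quasisimple groups $Q_1,\dots,Q_t$, where $Z(Q_i)=Q_i\cap Z$ and $Q_i=a^{i-1}(Q_1)$. Since $a$ fixes $qZ$, we can write
\[
 q=z\,q_1\,a(q_1)\cdots a^{t-1}(q_1)\qquad(z\in Z,\ q_1\in Q_1).
\]
Comparing with $a(q)=q$ gives $a^t(q_1)=q_1$. Also $o(q_1Z)=r$. Let $b$ be the restriction of $a^t$ to $Q_1$. The power $\iota_q$ of $a$ stabilizes $Q_1$ and acts on it as $\iota_{q_1}$, so $\iota_{q_1}\in\langle b\rangle$. Thus $b$, $q_1$ and the restriction $\lambda_1$ of $\lambda$ to $Z(Q_1)$ form a datum for $Q_1$. The assumed case, applied to $Q_1/\ker\lambda_1$, gives a suitable $\alpha\in\Irr(Q_1\mid\lambda_1)$. Put $c=c_b(\alpha)$.

The members of $\Irr(L\mid\lambda)$ are the central products of $\lambda$ with characters $\theta_i\in\Irr(Q_i\mid\lambda_{Z(Q_i)})$. For $(j_1,\dots,j_t)\in(\mathbb Z/c\mathbb Z)^t$, let $\theta_i$ be the image of $\alpha$ under $a^{tj_i+i-1}$. This gives $c^t$ characters of $L$ of degree $\alpha(1)^t$, on which $a$ acts by the affine map
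\[
 (j_1,\dots,j_t)\longmapsto(j_t+1,j_1,\dots,j_{t-1}).
\]
By Lemma~\ref{lem:orbit}, one of them, $\theta$, has $c_a(\theta)\mid c^t$. Then $r\,c_a(\theta)\theta(1)$ divides $(rc\,\alpha(1))^t$, which divides $|S|^t$. If $r>1$, then $\alpha$ is nonprincipal, and hence so is $\theta$.
\end{proof}

Until the end of Section~\ref{sec:rest} we fix a datum $(Q,Z,\lambda,a,q)$ with $Q$ quasisimple, $Z=Z(Q)$ and $\lambda$ faithful. We put
\[
 S=Q/Z,\qquad n=o(a).
\]
Note that $r=o(\iota_q)$ divides $n$. If $Z\ne1$, every character over $\lambda$ is nonprincipal.

\section{A single critical prime}

Call a prime $\ell$ \emph{critical} if $\ell^3\mid r$ or if $\ell$ divides both $n$ and $|Z|$. We use three classical facts about the $\ell$-blocks of a finite group $X$.
\begin{enumerate}
\item[(B1)] If $\chi\in\Irr(X)$ and $\chi(y)\ne0$, then the $\ell$-part $y_\ell$ lies in a defect group of the block of $\chi$ \cite[Corollary~5.9]{Navarro}.
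\item[(B2)] If a block of $X$ with defect group $D$ covers a block of defect $e$ of a normal subgroup $Y$, then $|D\cap Y|=\ell^e$ \cite[Theorem~9.26]{Navarro}.
\item[(B3)] If $\chi\in\Irr(X)$ has $(|X|/\chi(1))_\ell=\ell^e$ with $e\le1$, then its block has defect $e$; see \cite[Theorem~3.18]{Navarro} and \cite[Theorem~3]{Brauer}.
\end{enumerate}

\begin{proposition}\label{prop:critical}
If at most one prime is critical, then a suitable character exists.
\end{proposition}

\begin{proof}
Let $p$ be the critical prime if there is one. Otherwise let $p$ be any prime, chosen to divide $r$ if $r>1$. In either case $p\mid r$ when $Z=1$ and $r>1$.

Replacing $q$ by a power of the same order modulo $Z$, we may assume that $\iota_q=a^{n/r}$. Since $a(q)=q$, there is a cyclic extension $X=Q\langle x\rangle$ with $|X:Q|=n/r$ in which $x$ induces $a$ and $x^{n/r}=q$. The group $A=Z\langle x\rangle$ is abelian, and
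\[
 A\cap Q=Z\langle q\rangle,\qquad |A:Z|=n,\qquad |X:A|=|S|/r.
\]
Let $\pi$ be the set of primes other than $p$ that divide $n$. None of them divides $|Z|$. Hence $A=B\times\langle y\rangle$, where $\langle y\rangle$ is the Hall $\pi$-subgroup of $A$ and $Z\le B$. Choose $\mu\in\Irr(B\mid\lambda)$. If $Z=1$ and $r>1$, then $B\cap Q\ne1$, and we take $\mu$ nontrivial on $B\cap Q$.

Consider the function
\[
 \varphi=\sum_{\tau\in\Irr(\langle y\rangle)}\overline{\tau(y)}\,(\mu\times\tau)
\]
on $A$. It vanishes off $By$, and $\varphi(y)=o(y)$. The only $\pi$-element of $By$ is $y$, so $\varphi^X(y)=|C_X(y):B|$. Also $\varphi^X=\sum_{\chi\in\Irr(X\mid\mu)}u_\chi\chi$ with algebraic integers $u_\chi$. Evaluating at $y$ and multiplying by $|X:C_X(y)|$, we obtain
\begin{equation}\label{eq:key}
 |X:B|=\sum_{\chi\in\Irr(X\mid\mu)}u_\chi\,\omega_\chi\,\chi(1),
 \qquad
 \omega_\chi=\frac{|X:C_X(y)|\,\chi(y)}{\chi(1)}.
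\end{equation}
The $\omega_\chi$ are algebraic integers. So the degrees occurring in the nonzero terms of \eqref{eq:key} cannot all be divisible by $p\,|X:B|_p$. Thus some $\chi\in\Irr(X\mid\mu)$ satisfies
\begin{equation}\label{eq:choice}
 \chi(y)\ne0\qquad\text{and}\qquad \chi(1)_p\le|X:B|_p=(|S|/r)_p.
\end{equation}

Let $\theta$ be a constituent of $\chi_Q$. It lies over $\lambda$, and by the choice of $\mu$ it is nonprincipal if $r>1$. Since $X/Q$ is cyclic, $\chi(1)=c_a(\theta)\theta(1)$. Hence \eqref{eq:choice} gives \eqref{eq:suitable} at the prime $p$.

The character $\chi$ is induced from the normal subgroup $I_X(\theta)$, so $y\in I_X(\theta)$. As $A/Z\langle y\rangle$ is a $p$-group and $X=QA$, it follows that $c_a(\theta)$ is a power of $p$. It remains to show that $r_\ell\,\theta(1)_\ell$ divides $|S|$ for each prime $\ell\ne p$. This is clear if $\ell\nmid r$, because $\theta(1)$ divides $|Q:Z|$.

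Suppose that $\ell\mid r$. Then $\ell\nmid|Z|$ and $r_\ell\le\ell^2$. Write $(|Q|/\theta(1))_\ell=\ell^e$. We need $r_\ell\le\ell^e$, so we may assume that $e\le1$. By (B1), the element $y_\ell$ lies in a defect group $D$ of the block of $\chi$. By (B3) and (B2), we have $|D\cap Q|=\ell^e$. Now $\langle y_\ell\rangle\cap Q$ is the Sylow $\ell$-subgroup of $A\cap Q$, which has order $r_\ell$. Therefore $r_\ell\le\ell^e$.
\end{proof}

We may assume from now on that there are at least two critical primes.

\section{Alternating groups}

\begin{proposition}\label{prop:alt}
A suitable character exists if $S=A_m$ with $m\ne6,7$.
\end{proposition}

\begin{proof}
Here $|Z|\le2$ and $\Aut(S)=S_m$. Some critical prime is odd, so its cube divides $r$. Hence $m\ge27$.

Suppose that $Z=1$. Then $r$ is not a prime power. If a prime power at least $m-1$ divided $r$, then $q$ would be a single cycle of that length, which is impossible. So the prime power factors of $r$, together with $6$, are distinct integers not exceeding $m-2$, and $2r\mid(m-2)!$. Thus $r(m-1)$ divides $m!/2$. The nonprincipal constituent of the natural permutation character, which is $S_m$-invariant and has degree $m-1$, is therefore suitable. (This character is used similarly in \cite{Giannelli}.)

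Suppose that $|Z|=2$, and put $h=\lfloor m/2\rfloor$. A double cover of $S_m$ induces all automorphisms of $Q$. It has a faithful irreducible character of degree $2^{\lfloor(m-1)/2\rfloor}$, the basic spin character \cite{HH}. If $\theta$ is a constituent of its restriction to $Q$, then $c_a(\theta)\theta(1)$ divides $2^h$. Since $|A_m|_2=2^{h-1}(h!)_2$, it suffices to show that $2r_2\mid h!$. This is clear if $r$ is odd. Otherwise $r_2/2$, $6$ and $10$ are distinct integers not exceeding $h$, and their product is divisible by $2r_2$.
\end{proof}

\section{Groups of Lie type}\label{sec:Lie}

Let $\mathbf G$ be a simple simply connected algebraic group in characteristic $p$, with a Steinberg endomorphism $F$ such that $G=\mathbf G^F$ is quasisimple. Plain letters denote groups of $F$-fixed points. An irreducible character is \emph{semisimple} if the sum of its values on the regular unipotent elements is nonzero. Let $\mathbf T$ be an $F$-stable maximal torus, let $\tau\in\Irr(T)$, and let $R_T(\tau)$ be the Deligne--Lusztig character. We use the following standard facts.
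\begin{enumerate}
\item[(L1)] Each automorphism of $G/Z(G)$ is induced by a bijective endomorphism of $\mathbf G$ commuting with $F$. The inner-diagonal automorphisms form a normal subgroup of $\Aut(G)$ \cite[\S2.5]{GLS}.
\item[(L2)] If $s\in G$ is semisimple, then $C_{\mathbf G}(s)$ is connected reductive, and its maximally split maximal tori are conjugate under $C_G(s)$ \cite[Theorems~14.2 and 14.16, Corollary~21.12]{MT}.
\item[(L3)] The constituents of $R_T(\tau)$ lie over $\tau_{Z(G)}$, and are nonprincipal if $\tau\ne1_T$ \cite[Chapter~7]{Carter}. An endomorphism as in (L1) that stabilizes $\mathbf T$ and fixes $\tau$ also fixes $R_T(\tau)$; see \cite[13.22]{DM} or \cite[\S2]{NTT}.
\item[(L4)] Let $\mathbf G\le\widetilde{\mathbf G}$ be a regular embedding, put $\widetilde{\mathbf T}=\mathbf TZ(\widetilde{\mathbf G})$, and let $\widetilde\tau\in\Irr(\widetilde T)$ extend $\tau$. Then $\widetilde G/G$ is abelian, $\widetilde G$ induces exactly the inner-diagonal automorphisms of $G$, and $|\widetilde G:\widetilde T|=|G:T|$ \cite[\S1.7]{GM}. Moreover $R_{\widetilde T}(\widetilde\tau)$ restricts to $R_T(\tau)$ \cite[13.22]{DM}.
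\item[(L5)] As $Z(\widetilde{\mathbf G})$ is connected, $R_{\widetilde T}(\widetilde\tau)$ has exactly one semisimple constituent $\rho$. Its degree is the $p'$-part of the index in the dual group of a centralizer containing the dual torus, and so divides $|\widetilde G:\widetilde T|_{p'}$; see \cite[Theorem~10.7]{DL} or \cite[\S8.4]{Carter}.
\end{enumerate}

\begin{proposition}\label{prop:Lie}
A suitable character exists if $Q=G/K$ with $K\le Z(G)$.
\end{proposition}

\begin{proof}
Choose an endomorphism $\sigma$ as in (L1) that induces the same automorphism of $S$ as $a$. Two homomorphisms from the perfect group $G$ to $Q$ that agree modulo $Z$ are equal. Hence $\sigma$ stabilizes $K$ and induces $a$ on $Q$. We regard $\lambda$ as a $\sigma$-invariant character of $Z(G)$.

Let $s$ be the semisimple part of a preimage of $q$, and put $H=Z(G)\langle s\rangle$. Then $|H:Z(G)|=r_{p'}$. Since $a(q)=q$ and $K$ is a central $p'$-group, we have $\sigma(s)\in sK$. Thus $\sigma$ stabilizes $C_{\mathbf G}(s)$ and fixes every extension $\mu$ of $\lambda$ to $H$. As there are two critical primes, either $Z\ne1$ or $r_{p'}>1$. So we can choose $\mu\ne1_H$.

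Let $\mathbf T$ be a maximally split maximal torus of $C_{\mathbf G}(s)$. Then $H\le T$. By (L2), after composing $\sigma$ with conjugation by an element of $C_G(s)$ we may assume that $\sigma(\mathbf T)=\mathbf T$. This does not alter the action of $\sigma$ on $H$ or on $\Irr(G)$. The group $\Irr(T/H)$ acts regularly on $\Irr(T\mid\mu)$, so Lemma~\ref{lem:orbit} gives $\tau\in\Irr(T\mid\mu)$ such that
\[
 d=c_\sigma(\tau)\quad\text{divides}\quad|T:H|.
\]

Let $\Omega$ be the set of semisimple constituents of $R_T(\tau)$. Since $\sigma$ permutes the regular unipotent elements, (L3) shows that $\sigma^d$ stabilizes $\Omega$. The groups $G$ and $\widetilde G$ have the same regular unipotent elements. By Clifford's theorem, the constituents of the restriction to $G$ of an irreducible character of $\widetilde G$ are therefore all semisimple or all not, according as that character is or is not. By (L4) and (L5), $\Omega$ is thus the set of constituents of $\rho_G$.

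It follows that $\widetilde G/G$ is transitive on $\Omega$, and that $|\Omega|\theta(1)$ divides $|G:T|_{p'}$ for $\theta\in\Omega$. By (L1), $\sigma^d$ normalizes this action. Lemma~\ref{lem:orbit} now gives $\theta\in\Omega$ with $c_\sigma(\theta)$ dividing $d\,|\Omega|$. Consequently
\[
 r_{p'}\,c_\sigma(\theta)\,\theta(1)\quad\text{divides}\quad
 |H:Z(G)|\,|T:H|\,|G:T|_{p'}=|S|_{p'}.
\]
By (L3), $\theta$ is nonprincipal and lies over $\lambda$, so it is a character of $Q$. Since $r_p$ divides $|S|_p$, it is suitable.
\end{proof}

\section{The remaining covers}\label{sec:rest}

Suppose that neither Proposition~\ref{prop:alt} nor Proposition~\ref{prop:Lie} applies. By the classification and the list of exceptional multipliers \cite[Table~24.3]{MT}, the group $S$ is sporadic or one of
\begin{gather*}
 A_6,\ A_7,\ \PSL_3(2),\ \PSL_3(4),\ \PSU_4(2),\ \PSU_4(3),\ \PSU_6(2),\ \PSp_6(2),\\
 \Omega_7(3),\ \Omega_8^+(2),\ {}^2B_2(8),\ G_2(3),\ G_2(4),\ F_4(2),\ {}^2F_4(2)',\ {}^2E_6(2).
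\end{gather*}
The element orders, multipliers and outer automorphisms used below are those recorded in \cite{Atlas}.

\begin{proposition}\label{prop:rest}
A suitable character exists in these cases.
\end{proposition}

\begin{proof}
Each of these groups has element orders less than $125$, and its multiplier is a $\{2,3\}$-group. Hence the critical primes are $2$ and $3$, and $6\mid n$.

Suppose that $3\nmid|Z|$. Then $27\mid r$. Since $r<125$, we have $8\nmid r$, so $|Z|$ is even. The only group in the list with even multiplier and an element of order $27$ is the Baby Monster. It has no outer automorphisms and no element of order $54$, contrary to $54\mid n$.

Thus $|Z|\in\{3,6,12\}$. The triple covers of $\PSL_3(4)$, $\PSU_6(2)$ and ${}^2E_6(2)$ fall under Proposition~\ref{prop:Lie}. Let $k$ be the order of $a$ in $\Out(Q)$. Because $a$ centralizes $Z$, we have $k=1$, except that $k\mid2$ for $S=A_6$ or $\PSL_3(4)$, and $k\mid4$ for $S=\PSU_4(3)$. The inner automorphism $a^k$ shows that $n/k$ is an element order of $S$. It is divisible by $3$, and also by $r$ since $\iota_q\in\langle a^k\rangle$. For every $\theta\in\Irr(Q)$ we have $c_a(\theta)\mid k$, and hence
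\begin{equation}\label{eq:rc}
 r\,c_a(\theta)\mid n.
\end{equation}

If $|Z|=3$, then $8\mid r$ because $2$ is critical. So $24\mid n/k$, which forces $S\in\{Suz,Fi_{22},Fi_{24}'\}$ and $n=24$. Together with the covers having $|Z|\in\{6,12\}$, this leaves the groups in Table~\ref{tab:covers}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}llrl@{}}
\hline
$S$ & $|S|$ & $N$ & $Q$ and a faithful degree $f$\\
\hline
$A_6$ & $2^3 3^2\,5$ & 6 & $6.S$: $6$\\
$A_7$ & $2^3 3^2\,5\cdot7$ & 6 & $6.S$: $6$\\
$M_{22}$ & $2^7 3^2\,5\cdot7\cdot11$ & 6 & $6.S$: $66$;\ \ $12.S$: $120$\\
$Suz$ & $2^{13}3^7 5^2\,7\cdot11\cdot13$ & 72 & $3.S$: $66$;\ \ $6.S$: $12$\\
$Fi_{22}$ & $2^{17}3^9 5^2\,7\cdot11\cdot13$ & 360 & $3.S$: $3^3\,13$;\ \ $6.S$: $2^4 3^3\,11\cdot13$\\
$Fi_{24}'$ & $2^{21}3^{16}5^2 7^3\,11\cdot13\cdot17\cdot23\cdot29$ & 24 & $3.S$: $3^3\,29$\\
$\PSL_3(4)$ & $2^6 3^2\,5\cdot7$ & 6 & $6.S$: $6$;\ \ $12_1.S$: $24$;\ \ $12_2.S$: $48$\\
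$\PSU_4(3)$ & $2^7 3^6\,5\cdot7$ & 144 & $6_1.S$: $6$;\ \ $6_2.S$: $90$;\ \ $12_1.S$: $84$;\ \ $12_2.S$: $36$\\
$\PSU_6(2)$ & $2^{15}3^6\,5\cdot7\cdot11$ & 36 & $6.S$: $120$\\
$\Omega_7(3)$ & $2^9 3^9\,5\cdot7\cdot13$ & 36 & $6.S$: $2^3 3^4\,7$\\
${}^2E_6(2)$ & $2^{36}3^9 5^2 7^2\,11\cdot13\cdot17\cdot19$ & 360 & $6.S$: $2^7 3^3\,11\cdot13$\\
\hline
\end{tabular}
\medskip
\caption{The covers left by Propositions~\ref{prop:critical}, \ref{prop:alt} and \ref{prop:Lie}.}
\label{tab:covers}
\end{table}

In each row $n$ divides the number $N$ shown. Indeed, $n/k=3$ for $A_6$ and $\PSL_3(4)$, and $n/k$ divides $36$ for $\PSU_4(3)$. In the other rows $n$ is an element order of $S$ divisible by $6$. Thus $n=6$ for $A_7$ and $M_{22}$, $n\le18$ for $\PSU_6(2)$ and $\Omega_7(3)$, $n\le24$ for $Suz$, and $n\le30$ for $Fi_{22}$ and ${}^2E_6(2)$. We have already seen that $n=24$ for $Fi_{24}'$.

The last column quotes the degree $f$ of a faithful irreducible character of $Q$ from \cite{Atlas,CTblLib}; the values in the last five rows are taken from those listed in \cite[Table~1]{Yang}. The faithful linear characters of $Z$ are Galois conjugate, so some $\theta\in\Irr(Q\mid\lambda)$ has degree $f$. In every case $Nf$ divides $|S|$. By \eqref{eq:rc}, $\theta$ is suitable.
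\end{proof}

This completes the proof of Theorem~\ref{thm:local}.

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $|G|$, and may assume that $G\ne1$. Inflation preserves codegrees, so we may also assume that every minimal normal subgroup of $G$ meets $\langle g\rangle$ nontrivially. A cyclic group has at most one subgroup of each prime order. Hence distinct abelian minimal normal subgroups have coprime orders, and the socle $M$ of $G$ is the direct product of all the minimal normal subgroups.

Split each nonabelian minimal normal subgroup according to the orbits of $\langle g\rangle$ on its simple factors. This gives a decomposition
\[
 M=M_1\times\cdots\times M_t
\]
into $g$-invariant subgroups. Let $q=q_1\cdots q_t$ generate $\langle g\rangle\cap M$, where $q_i\in M_i$. Then $g$ fixes $q_i$, and $q_i$ acts on $M_i$ as a power of $g$ does. Theorem~\ref{thm:local}, with $Z=1$, provides $\theta_i\in\Irr(M_i)$ such that $o(q_i)c_g(\theta_i)\theta_i(1)$ divides $|M_i|$, with $\theta_i$ nonprincipal if $q_i\ne1$.

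Put $\theta=\theta_1\times\cdots\times\theta_t$. The numbers $o(q)$ and $c_g(\theta)$ are the least common multiples of the $o(q_i)$ and of the $c_g(\theta_i)$. So $c_g(\theta)\theta(1)$ divides $|M:\langle q\rangle|$. By Proposition~\ref{prop:relative}, some $\chi\in\Irr(G\mid\theta)$ has degree dividing
\[
 |M:\langle q\rangle|\,|G:M\langle g\rangle|=|G:\langle g\rangle|.
\]

Each minimal normal subgroup of $G$ contains a nontrivial power of $q$, and therefore contains some $M_i$ with $q_i\ne1$. Since $\theta_i$ is then nonprincipal, no minimal normal subgroup lies in $\ker\chi$. Thus $\chi$ is faithful, and $o(g)$ divides $|G|/\chi(1)=\cod(\chi)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{APS} Z. Akhlaghi, E. Pacifici and L. Sanus, \emph{Element orders and codegrees of characters in non-solvable groups}, J. Algebra 644 (2024); arXiv:2306.08545.
\bibitem{Brauer} R. Brauer, \emph{Investigations on group characters}, Ann. of Math. 42 (1941), 936--958.
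\bibitem{CTblLib} T. Breuer, \emph{The GAP Character Table Library}, Version 1.3.11, 2025.
\bibitem{Carter} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.
\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.
\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.
\bibitem{DM} F. Digne and J. Michel, \emph{Representations of Finite Groups of Lie Type}, first edition, Cambridge University Press, 1991.
\bibitem{GM} M. Geck and G. Malle, \emph{The Character Theory of Finite Groups of Lie Type}, Cambridge University Press, 2020.
\bibitem{Giannelli} E. Giannelli, \emph{Character codegrees and element orders in symmetric and alternating groups}, J. Algebra Appl. 23 (2024).
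\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, American Mathematical Society, 1998.
\bibitem{HH} P. N. Hoffman and J. F. Humphreys, \emph{Projective Representations of the Symmetric Groups}, Oxford University Press, 1992.
\bibitem{Isaacs} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.
\bibitem{Isaacs2011} I. M. Isaacs, \emph{Element orders and character codegrees}, Arch. Math. 97 (2011), 499--501.
\bibitem{Madanha} S. Y. Madanha, \emph{Codegrees and element orders of almost simple groups}, Comm. Algebra 51 (2023).
\bibitem{MT} G. Malle and D. Testerman, \emph{Linear Algebraic Groups and Finite Groups of Lie Type}, Cambridge University Press, 2011.
\bibitem{Navarro} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University Press, 1998.
\bibitem{NT} G. Navarro and P. H. Tiep, work of 2026, cited here as reported in \cite{Yang}.
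\bibitem{NTT} G. Navarro, P. H. Tiep and A. Turull, \emph{Brauer characters with cyclotomic field of values}, J. Pure Appl. Algebra 212 (2008), 628--635.
\bibitem{Qian} G. Qian, \emph{Element orders and character codegrees}, Bull. Lond. Math. Soc. 53 (2021), 820--824.
\bibitem{Wilde} T. Wilde, \emph{Orders of elements and zeros and heights of characters in a finite group}, arXiv:math/0604337.
\bibitem{Yang} Y. Yang, \emph{Element orders and character codegrees of finite groups}, arXiv preprint, September 2026.
\end{thebibliography}

\end{document}
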